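\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\renewcommand{\H}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Distributional CMC-rigidity in warped products]{A short proof of
distributional CMC-rigidity\\ in warped product manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Maggi and Santilli that, in Brendle's
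warped product manifolds, a set of finite perimeter whose boundary is compact
and has constant distributional mean curvature is bounded by a slice. The
singular set is handled by an elementary Lipschitz estimate for touching
normals, and the horizon by expanding the volume of a thin collar to second
order. Beyond textbook facts, only Allard's regularity theorem is used. For
boundaries homologous to the horizon, the argument also removes Brendle's
assumption (H4).
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Alexandrov's theorem on closed embedded hypersurfaces with constant mean
curvature (CMC) was extended by Brendle \cite{Bre} to a class of warped
products containing the deSitter--Schwarzschild and Reissner--Nordstr\"om
manifolds, and by Delgadino and Maggi \cite{DM} to sets of finite perimeter in
$\R^n$. Maggi and Santilli \cite{MS} then proved rigidity for sets of finite
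perimeter in Brendle's manifolds. Theirs is the only proof of this result that
we know of; the elliptic methods of \cite{LX,FP,BFP} concern smooth
hypersurfaces.

The proof in \cite{MS} rests on the theory of normal bundles of arbitrary closed
sets, on Santilli's Lusin-type theorem \cite{San} for the $(m,\lambda)$-sets of
White \cite{Whi}, and on theorems of Kleinjohann and Bangert about sets of
positive reach. Here we give a proof that needs none of these. We do not use
Brendle's theorem or his Heintze--Karcher inequalities either. Allard's theorem
enters once, as it does in \cite{MS}, to say that the boundary is smooth almost
everywhere.

\subsection{The Brendle class and the main theorem}
Let $n\ge3$, let $(N,g_N)$ be a closed connected Riemannian manifold of
dimension $n-1$, and let
\[
M=N\times[0,\bar r)\,,\qquad M^\circ=N\times(0,\bar r)\,,\qquad
g=dr\otimes dr+h(r)^2\,g_N\,,
\]
where $0<\bar r\le\infty$ and $h$ is smooth and positive on $[0,\bar r)$. We
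call $N\times\{0\}$ the {\bf horizon}, and $N\times\{t\}$, $t>0$, a
{\bf slice}. Given $\rho\in\R$, put
\[
\MM=2\,\frac{h''}h+(n-2)\,\frac{(h')^2-\rho}{h^2}\,,\qquad
K=\frac{h''}h+\frac{\rho-(h')^2}{h^2}\,,
\]
and consider the following conditions:
\begin{enumerate}
\item[(H0)] $\Ric_N\ge(n-2)\,\rho\,g_N$;
\item[(H1)] $h'(0)=0$ and $h''(0)>0$;
\item[(H2)] $h'>0$ on $(0,\bar r)$;
\item[(H3)] $\MM$ is nondecreasing on $(0,\bar r)$;
\item[(H3)$^*$] $\MM$ is strictly increasing on $(0,\bar r)$;
\item[(H4)] $K>0$ on $(0,\bar r)$.
\end{enumerate}
As in \cite{MS}, the class $\B_n$ is defined by (H0), (H1), (H2), (H3), (H4),
and the class $\B_n^*$ by (H0), (H1), (H2), (H3)$^*$.

If $\Om\subset M$ has finite perimeter, with reduced boundary $\pa^*\Om$ and
outer unit normal $\nu$, we write
\[
\Sigma=M^\circ\cap\pa^*\Om\,,\qquad \Gamma=M^\circ\cap\overline{\pa^*\Om}\,,
\qquad \Div^\Sigma Y=\Div Y-\langle\nabla_\nu Y,\nu\rangle\,.
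\]
We call $\Om$ a {\bf CMC set} with mean curvature $\lambda\in\R$ if $\Gamma$ is
compact and nonempty and, for every smooth vector field $Y$ on $M$,
\begin{equation}\label{cmc}
\int_\Sigma\Div^\Sigma Y\,d\H^{n-1}
=\lambda\int_\Sigma\langle Y,\nu\rangle\,d\H^{n-1}\,.
\end{equation}

\begin{theorem}[Rigidity; {\cite[Theorem 1.1]{MS}}]\label{thm main}
Let $(M,g)\in\B_n\cup\B_n^*$ and let $\Om$ be a CMC set. Then there is
$t_0\in(0,\bar r)$ such that, up to an $\H^n$-null set, either
$\Om=N\times(0,t_0)$ and $\lambda>0$, or $\Om=N\times(t_0,\bar r)$ and
$\lambda<0$.
\end{theorem}

\begin{remark}
The connectedness of $N$ and the condition $\Gamma\ne\varnothing$, which only
excludes $\Om=\varnothing$ and $\Om=M$, are implicit in \cite{MS}. The
conclusion fails without them.
\end{remark}

\subsection{Rigidity without (H4)}
Borghini, Fogagnolo and Pinamonti \cite{BFP} removed (H4) from Brendle's theorem
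for smooth connected hypersurfaces homologous to the horizon. Maggi and Santilli
ask in \cite[Section 1.6]{MS} whether (H0)--(H3) suffice for sets of finite
perimeter. A short addition to our proof gives the answer.

\begin{theorem}\label{thm no H4}
Assume only {\rm (H0)--(H3)}. Let $\Om$ be a CMC set which, up to null sets,
contains exactly one of the two regions $\{r<\min_\Gamma r\}$ and
$\{r>\max_\Gamma r\}$. Then the conclusion of Theorem \ref{thm main} holds.
\end{theorem}

The additional assumption on $\Om$ cannot be dropped; see Appendix
\ref{appendix}.

\subsection{Strategy of proof and organization of the paper}
Like \cite{Bre,DM,MS}, we follow the scheme of Montiel and Ros \cite{MR}. One
sweeps out $\Om$ by normal geodesics to obtain a Heintze--Karcher inequality,
and Minkowski's identity shows that equality holds. The choice of the metric
$(h')^{-2}g$ for these geodesics, and the Riccati inequality along them, are
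Brendle's. We parametrize them by the reparametrized distance of \cite{WY,BF},
which is the affine parameter in the spacetime picture of \cite{WWZ}. Three
steps are done differently from \cite{MS}.

\medskip

\noindent{\it The singular set}: The geodesics starting from
$\Gamma\setminus\Sigma$ must be shown to fill no volume. This is the Lusin-type
property isolated in \cite{San}, where it is proved in every codimension. In
codimension one we derive it from a single use of \eqref{cmc}, which shows that
the normal is Lipschitz on the set where $\Gamma$ is touched by test functions
with a given $C^2$-bound.

\medskip

\noindent{\it The horizon}: In \cite{Bre,MS} the contribution of the horizon is
found by regularizing distant level sets of the distance from $\Gamma$ and
integrating by parts on them. We do not use these level sets. We compute the
volume of a collar of width $\e$ along the geodesics, and compare the
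coefficients of $\e$ and $\e^2$.

\medskip

\noindent{\it The equality case}: Under (H4), Brendle's use of the Codazzi
equations shows that $\nu$ is vertical or horizontal at each point of $\Sigma$.
In \cite{MS} the second alternative is excluded by sliding slices, and this
requires proving that $M\setminus\Om$ has positive reach. We observe that it is
impossible for a local reason: an umbilic hypersurface with horizontal normal
has zero mean curvature.

\medskip

Section \ref{section prelim} collects standard facts. Section
\ref{section lusin} treats the singular set, Section \ref{section HK} contains
the Heintze--Karcher argument, and Section \ref{section rigidity} completes the
proof of Theorem \ref{thm main}. Section \ref{section no H4} and Appendix
\ref{appendix} concern only Theorem \ref{thm no H4}.

\section{CMC sets in warped products}\label{section prelim}

From now on (H0)--(H3) hold and $\Om$ is a CMC set. Metric notions refer to $g$
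unless we say otherwise. Integrals over subsets of $\Sigma$ are taken with
respect to $\H^{n-1}$, and those over open subsets of $M$ with respect to
$\H^n$. We write $h_0=h(0)$, and $|N|$ for the volume of $(N,g_N)$.

\subsection{Curvature identities}
Let $f=h'(r)$ and $X=h\,\pa_r$. The formulas for warped products
\cite[Chapter 7]{ON} give $\nabla X=f\,{\rm Id}$ and
\begin{align*}
\Ric&=\Ric_N-\big(h\,h''+(n-2)(h')^2\big)\,g_N-(n-1)\,(h''/h)\,dr\otimes dr\,,\\
\nabla^2f&=h'''\,dr\otimes dr+h\,h'\,h''\,g_N\,.
\end{align*}
Setting $P=\Ric_N-(n-2)\rho\,g_N\ge0$, we obtain by substitution (cf.\
\cite[Proposition 2.1]{Bre})
\begin{align}
\label{Q}
Q&:=\Ric+(n-1)\,(h''/h)\,g=P+(n-2)\,h^2K\,g_N\,,\\
\label{T}
T&:=f\Ric-\nabla^2f+(\Delta f)\,g=f\,P+\tfrac12\,h^3\,\MM'\,g_N\ge0\,.
\end{align}

\subsection{Regularity and Minkowski's identity}
By \eqref{cmc}, the multiplicity one varifold of $\Sigma$ has bounded mean
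curvature, and this remains true after an isometric embedding of a neighborhood
of $\Gamma$ in a Euclidean space. Its support is $\Gamma$, and its density is
$1$ at each point of $\Sigma$ by De Giorgi's theorem. The monotonicity formula,
Allard's theorem (\cite{All}, \cite[\S17, \S24]{Sim}) and elliptic regularity
therefore give the following standard statement.

\medskip

\noindent{\bf Almost everywhere regularity}: {\it
$\H^{n-1}(\Gamma\setminus\Sigma)=0$. Near each point of $\Sigma$, the set
$\Gamma$ coincides with $\Sigma$ and is a smooth embedded hypersurface, with
mean curvature $\Div^\Sigma\nu=\lambda$ and with $\Om$ (up to a null set) on
exactly one side.}

\medskip

Fix $0<a<b<\bar r$ with $\Gamma\subset N\times(a,b)$. The function $1_\Om$ is
a.e.\ constant on each component of $M^\circ\setminus\Gamma$, so we may take
$\Om$ to be a union of such components. Passing to the complement changes the
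sign of $\lambda$ and exchanges the two alternatives in Theorem \ref{thm main}.
Hence we may assume, and do from now on, that
\[
\Om\subset N\times(0,b)\,.
\]
The collar $N\times(0,a)$ is either contained in $\Om$ or disjoint from it. We
set $\iota=1$ in the first case and $\iota=0$ in the second. Since
$\Div^\Sigma X=(n-1)f$ and $\Div X=nf$, \eqref{cmc} and the divergence theorem
give
\[
(n-1)\int_\Sigma f=\lambda\int_\Sigma\langle X,\nu\rangle
=\lambda\,\Big(n\int_\Om f+\iota\,h_0^n\,|N|\Big)\,.
\]
Thus $\lambda>0$, and we have Minkowski's identity
\begin{equation}\label{minkowski}
\int_\Sigma R=n\int_\Om f+\iota\,h_0^n\,|N|\,,\qquad
\mbox{where } R=\frac{(n-1)\,f}\lambda\ \mbox{ on $\Sigma$}\,.
\end{equation}

\section{A Lusin-type property of touching normals}\label{section lusin}

For an integer $k\ge1$, let $\F_k$ be the set of those
$u\in C^\infty_c(M^\circ)$ such that $u\le0$ on $\Gamma$ and $|\nabla u|\le k$,
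$|\nabla^2u|\le k$ everywhere. The {\bf touching normals} of $\Gamma$ are the
elements of $\NN=\bigcup_k\NN_k\subset TM^\circ$, where
\[
\NN_k=\big\{(x,\nabla u(x)):x\in\Gamma\,,\ u\in\F_k\,,\ u(x)=0\,,\
|\nabla u(x)|=1\big\}\,.
\]

\begin{theorem}\label{thm lusin}
The set $\NN$ is a countable union of graphs of Lipschitz vector fields defined
on subsets of $\Gamma$. In particular,
$\NN_{\rm sing}=\{(x,\xi)\in\NN:x\in\Gamma\setminus\Sigma\}$ is $\H^{n-1}$-null
in $TM^\circ$.
\end{theorem}

The reason is that two functions of $\F_k$ which almost vanish at a point of
$\Gamma$ have almost parallel gradients there. The estimate resembles Glaeser's
inequality \cite{Gla}, and it plays the role of the $C^{1,1}$-bound on the
contact set in the Alexandrov--Bakelman--Pucci method \cite[Chapter 3]{CC}. The
test field is of the kind used to prove maximum principles for varifolds; cf.\
\cite{Whi}.

In this section $C$ denotes constants depending only on $k$, $\lambda$,
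$\Gamma$ and $(M,g)$. We fix $\delta\in(0,1)$ such that $B_{3\delta}(x)$ is a
normal geodesic ball in $M^\circ$ for every $x\in\Gamma$.

\begin{lemma}\label{lemma wedge}
If $u,v\in\F_k$, then $|\nabla u\wedge\nabla v|^2\le C\,(|u|+|v|)$ on $\Gamma$.
\end{lemma}

\begin{proof}
Fix $x\in\Gamma$. Since the left-hand side is at most $k^4$, it suffices to show
that $|\nabla u\wedge\nabla v|^2(x)\le C\e$ whenever
$2(|u(x)|+|v(x)|)<\e<\delta^2$. On $B_{2\delta}(x)$ let
\[
\vphi=e^{u/\e}+e^{v/\e}-\frac q\e\,,\qquad q=\dist(\cdot,x)^2\,.
\]
Then $\vphi(x)>3/2$, because $e^t\ge1+t$. On $\Gamma$ both exponentials are at
most $1$, so
\begin{equation}\label{both}
e^{u/\e}\ge\tfrac12\,,\quad e^{v/\e}\ge\tfrac12\,,\quad q\le\tfrac\e2\,,
\qquad\mbox{on $\Gamma\cap\{\vphi\ge3/2\}$}\,.
\end{equation}
Let $\chi:\R\to[0,\infty)$ be smooth and nondecreasing, with
$\{\chi>0\}=(3/2,\infty)$. By \eqref{both}, the field
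$Y=\chi(\vphi)\nabla\vphi$ vanishes near every point of
$\Gamma\cap B_{2\delta}(x)\setminus B_\delta(x)$. It can therefore be used in
\eqref{cmc}, after a cut-off which does not affect the integrals. Writing
$L\vphi=\Div^\Sigma\nabla\vphi-\lambda\langle\nabla\vphi,\nu\rangle$, and
$\nabla^\Sigma$ for the tangential gradient, we get
\[
\int_\Sigma\chi(\vphi)\,L\vphi
=-\int_\Sigma\chi'(\vphi)\,|\nabla^\Sigma\vphi|^2\le0\,.
\]
The set $\Sigma\cap\{\vphi>3/2\}$ has positive measure since
$x\in\overline\Sigma$. Hence it contains a point $y$ with $L\vphi(y)\le0$. As
$|Lu|,|Lv|,|Lq|\le C$, the chain rule and \eqref{both} give, at $y$,
\[
0\ge L\vphi\ge
\frac{|\nabla^\Sigma u|^2+|\nabla^\Sigma v|^2}{2\,\e^2}-\frac C\e\,.
\]
Now $\nabla u\wedge\nabla v=\nabla^\Sigma u\wedge\nabla v+
\langle\nabla u,\nu\rangle\,\nu\wedge\nabla^\Sigma v$, so that
$|\nabla u\wedge\nabla v|(y)\le C\sqrt\e$. Finally, $|\nabla u\wedge\nabla v|$
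is $C$-Lipschitz and $\dist(x,y)\le\sqrt\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm lusin}]
Let $(x,\xi),(y,\eta)\in\NN_k$ be given by $u,v\in\F_k$ respectively. Suppose
that
\begin{equation}\label{close}
d:=\dist(x,y)<\delta\,,\qquad\theta:=|\xi-\eta'|<1\,,
\end{equation}
where $\eta'$ is the parallel transport of $\eta$ to $x$ along the minimizing
geodesic. We have $|\nabla v(x)-\eta'|\le kd$. Since $u(x)=v(y)=0$,
$v(x)\le0$ and $u(y)\le0$, Taylor's formula at $x$ gives
\[
|v(x)|\le(u-v)(x)-(u-v)(y)\le(\theta+kd)\,d+k\,d^2\,.
\]
Also, $|\xi\wedge\eta'|=\theta\sqrt{1-\theta^2/4}\ge\theta/2$. By Lemma
\ref{lemma wedge},
\[
\frac\theta2\le|\nabla u\wedge\nabla v|(x)+kd\le C\sqrt{\theta\,d+d^2}\,,
\]
and so $\theta\le Cd$. Each point of $\NN_k$ has a neighborhood in $TM^\circ$ in
which any two points satisfy \eqref{close}. In such a neighborhood $\NN_k$ is
thus the graph of a Lipschitz vector field, and countably many of these
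neighborhoods cover $\NN_k$. The last assertion follows because Lipschitz maps
preserve $\H^{n-1}$-null sets.
\end{proof}

\section{The Heintze--Karcher argument}\label{section HK}

\begin{theorem}\label{thm HK}
The hypersurface $\Sigma$ is umbilic, and $T(\nu,\nu)=0$ on $\Sigma$.
\end{theorem}

\begin{proof}
{\it Normal geodesics fill $\Om$}: By (H1), $\int_0^a dr/h'=\infty$. Hence there
is a complete metric $g^*$ on $M^\circ$, conformal to $g$, which equals
$f^{-2}g$ on $N\times(0,b)$. For $x\in\Sigma$ let
\[
\Phi(x,t)=\exp^*_x\big(-t\,f(x)\,\nu(x)\big)\,,\qquad
\tau(x)=\sup\big\{t\ge0:\dist_{g^*}(\Phi(x,t),\Gamma)=t\big\}\,,
\]
and let $D=\{(x,t):x\in\Sigma,\ 0<t<\tau(x)\}$. The map $\Phi$ is smooth,
$\tau:\Sigma\to(0,\infty]$ is upper semicontinuous, and $\Phi(D)\subset\Om$. A
normal geodesic does not minimize the distance from $\Gamma$ beyond a focal
point, nor beyond a point reached by a second minimizing geodesic. So $\Phi$ is
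injective on $D$, and its differential is invertible there. We claim that
\begin{equation}\label{fill}
\H^n(\Om\setminus\Phi(D))=0\,.
\end{equation}

Given $p\in\Om$, take a $g^*$-nearest point $x\in\Gamma$ and a unit speed
minimizing $g^*$-geodesic $\sigma$ from $x$ to $p$. It does not meet $\Gamma$
again, so it lies in $\Om$ for positive times. If $x\in\Sigma$, then
$\sigma=\Phi(x,\cdot)$. In this case $p$ belongs to $\Phi(D)$ or to the image
under $\Phi$ of the graph of $\tau$, and the latter is null by Fubini's theorem.

Suppose that $x\notin\Sigma$. For small $t>0$, the function
$t-\dist_{g^*}(\cdot,\sigma(t))$ is nonpositive on $\Gamma$, is smooth near $x$,
and vanishes at $x$, where its gradient is a positive multiple of $\sigma'(0)$.
Multiplying it by a cut-off function and a positive constant, we see that
$(x,\sigma'(0)/|\sigma'(0)|)\in\NN_{\rm sing}$. Thus $p$ lies in the image of
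$\NN_{\rm sing}\times\R$ under the smooth map $(x,\xi,t)\mapsto\exp_x^*(t\xi)$.
By Theorem \ref{thm lusin}, $\NN_{\rm sing}\times\R$ is $\H^n$-null, and hence
so is its image. This proves \eqref{fill}.

\medskip

\noindent{\it Concavity of the area element}: For $0\le t<\tau(x)$, the map
$\Phi(\cdot,t)$ is an immersion near $x$. By the Gauss lemma,
$\pa_t\Phi=-f\nu$, where $\nu$ now denotes the $g$-unit normal of this immersion
which extends the normal of $\Sigma$. Let $J$, $A$ and $H$ be its Jacobian,
second fundamental form and mean curvature with respect to $g$ and $\nu$, and
let $\Delta_t$ be its Laplacian. The usual variation formulas read
\[
\pa_tJ=-f\,H\,J\,,\qquad
\pa_tH=\Delta_tf+f\,\big(|A|^2+\Ric(\nu,\nu)\big)\,.
\]
Since $\Delta_tf=\Delta f-\nabla^2f(\nu,\nu)-H\,\pa_\nu f$ and
$\pa_tf=-f\,\pa_\nu f$, the second one becomes
\[
\pa_t(H/f)=|A|^2+T(\nu,\nu)/f\,.
\]
Along the geodesic from $x$ we use the parameter $s=\int_0^tf^2\,dt$, which
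ranges over an interval $[0,\ell(x))$. We write $\gamma_x(s)=\Phi(x,t)$ and
$w=w_x(s)=J^{1/(n-1)}$, and denote $d/ds$ by a dot. Then
$\dot\gamma_x=-\nu/f$ and, by \eqref{T},
\begin{equation}\label{concave}
\dot w=-\frac{H\,w}{(n-1)f}\,,\qquad
\ddot w=-\frac{w}{(n-1)f^2}\,
\Big(|A|^2-\frac{H^2}{n-1}+\frac{T(\nu,\nu)}f\Big)\le0\,.
\end{equation}
We have $w(0)=1$ and $\dot w(0)=-1/R$, where $R=R(x)$ is as in
\eqref{minkowski}. Therefore
\begin{equation}\label{slope}
0<w\le1\,,\qquad\dot w\le-1/R\,,\qquad\mbox{on $[0,\ell)$}\,.
\end{equation}
In particular $\ell\le R$, the limit $w_*(x)=\lim_{s\to\ell^-}w_x(s)$ exists,
and
\begin{equation}\label{one ray}
n\int_0^\ell w^{n-1}\,ds\le-R\int_0^\ell n\,w^{n-1}\,\dot w\,ds
=R-R\,w_*^n\,,
\end{equation}
with equality only if $\dot w\equiv-1/R$.

The Jacobian of $\Phi$ on $D$ is $fJ$. By \eqref{fill} and the area formula,
every Borel function $\psi\ge0$ satisfies
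\begin{equation}\label{area}
\int_\Om\psi\,f
=\int_\Sigma\Big(\int_0^{\ell(x)}\psi(\gamma_x(s))\,w_x(s)^{n-1}\,ds\Big)\,
d\H^{n-1}_x\,.
\end{equation}
Taking $\psi=1$ and using \eqref{one ray}, we obtain the Heintze--Karcher
inequality
\begin{equation}\label{HK}
n\int_\Om f+\int_\Sigma R\,w_*^n\le\int_\Sigma R\,.
\end{equation}

\medskip

\noindent{\it The horizon term}: We claim that
\begin{equation}\label{horizon}
\int_\Sigma R\,w_*^n\ge\iota\,h_0^n\,|N|\,.
\end{equation}
We may assume that $\iota=1$. Let $z=h(r)-h_0$ and $z_x=z\circ\gamma_x$. As
$\nabla z=f\,\pa_r$, we have $\dot z_x=-\cos\alpha$, where $\alpha$ is the angle
between $\nu$ and $\pa_r$. So $z_x$ is $1$-Lipschitz, and extends continuously
to $[0,\ell(x)]$. Let
\[
E=\big\{x\in\Sigma:z_x(\ell(x))=0\big\}\,,\qquad
I_{x,\e}=\big\{s\in(0,\ell(x)):z_x(s)<\e\big\}\,.
\]
For $0<\e<h(a)-h_0$ the collar $\{0<z<\e\}$ lies in $\Om$. Using its indicator
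function in \eqref{area}, we find
\begin{equation}\label{collar}
|N|\int_0^\e(h_0+s)^{n-1}\,ds
=\int_\Sigma\Big(\int_{I_{x,\e}}w_x^{n-1}\,ds\Big)\,d\H^{n-1}_x\,.
\end{equation}

On $N\times(0,b)$, $g^*$ is a warped product with warping function $h/f$. By
Clairaut's relation, $(h/f)\sin\alpha$ is constant along $\gamma_x$, and hence
at most $\max_\Gamma(h/f)$. Since $f$ vanishes on the horizon, there is a
function $\omega(\e)$, independent of $x$ and tending to $0$ as $\e\to0$, such
that
\[
1-\omega(\e)\le|\dot z_x|\le1\qquad\mbox{wherever $z_x\le\e$}\,.
\]
Take $\e$ so small that $\omega(\e)<1/2$. The function $z_x$ starts above $\e$.
If it reaches the value $\e$, then it decreases from there on, because
$\dot z_x$ cannot vanish. So $I_{x,\e}$ is either empty or an interval ending at
$\ell(x)$, of length at most $\e/(1-\omega(\e))$. If $x\in E$, this length is at
least $\e$. If $x\notin E$, then $\min z_x>0$, and $I_{x,\e}$ is empty for all
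small $\e$. We divide \eqref{collar} by $\e$ and let $\e\to0$. As $w\le1$ and
$\H^{n-1}(\Sigma)<\infty$, dominated convergence gives
\begin{equation}\label{first}
\int_Ew_*^{n-1}=h_0^{n-1}\,|N|\,.
\end{equation}

Next, $w(\ell-s)\ge w_*+s/R$ by \eqref{slope}. Keeping in \eqref{collar} only
the points $x\in E$ and the intervals $(\ell-\e,\ell)$, we get
\[
|N|\int_0^\e(h_0+s)^{n-1}\,ds\ge
\e\int_Ew_*^{n-1}+\frac{(n-1)\,\e^2}2\int_E\frac{w_*^{n-2}}R\,.
\]
The terms of order $\e$ cancel by \eqref{first}, and those of order $\e^2$ give
\begin{equation}\label{second}
\int_E\frac{w_*^{n-2}}R\le h_0^{n-2}\,|N|\,.
\end{equation}
Expanding the square below and using \eqref{first} and \eqref{second}, we
conclude that
\begin{equation}\label{square}
0\le\int_E\frac{w_*^{n-2}}R\,\big(R\,w_*-h_0\big)^2
\le\int_ER\,w_*^n-h_0^n\,|N|\,.
\end{equation}
This proves \eqref{horizon}.

\medskip

\noindent{\it Conclusion of the proof}: By \eqref{minkowski}, both \eqref{HK}
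and \eqref{horizon} are equalities. Hence \eqref{one ray} is an equality for
$\H^{n-1}$-a.e.\ $x\in\Sigma$, and for these $x$
\begin{equation}\label{affine}
w_x(s)=1-s/R(x)\qquad\mbox{on $[0,\ell(x))$}\,.
\end{equation}
Evaluating \eqref{concave} at $s=0$, we find $|A|^2=H^2/(n-1)$ and
$T(\nu,\nu)=0$ almost everywhere on $\Sigma$. By continuity, the same holds
everywhere on $\Sigma$.
\end{proof}

\section{The rigidity theorem}\label{section rigidity}

\begin{proof}[Proof of Theorem \ref{thm main}]
With the normalization of Section \ref{section prelim} we have $\lambda>0$, and
we must show that $\Om$ is equivalent to some $N\times(0,t_0)$. We first prove
that the relatively open set
\[
U=\{x\in\Sigma:\nu(x)\ne\pm\pa_r\}=\{x\in\Sigma:g_N(\nu,\nu)>0\}
\]
is empty. Suppose that it is not.

\medskip

\noindent{\it The case $(M,g)\in\B_n^*$}: By Theorem \ref{thm HK} and \eqref{T},
$\MM'(r)=0$ on $U$. Since $\nabla^\Sigma r\ne0$ on $U$, the set $r(U)$ contains
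an open interval. This contradicts (H3)$^*$.

\medskip

\noindent{\it The case $(M,g)\in\B_n$}: By Theorem \ref{thm HK},
$\nabla_e\nu=\lambda\,e/(n-1)$ for every $e$ tangent to $\Sigma$. So $A$ is
parallel, and the Codazzi equations give $\Ric(\nu,e)=0$. Take
$e=\pa_r-\langle\pa_r,\nu\rangle\,\nu$. By \eqref{Q} we have
$Q(\cdot,\pa_r)=0$, and therefore
\[
0=\Ric(\nu,e)=Q(\nu,e)=-\langle\pa_r,\nu\rangle\,Q(\nu,\nu)\,.
\]
On $U$ we have $Q(\nu,\nu)>0$ by (H4), so $\langle X,\nu\rangle=0$ there. Thus
$X$ is tangent to $U$, and we may differentiate this identity along $X$:
\[
0=\langle\nabla_XX,\nu\rangle+\langle X,\nabla_X\nu\rangle
=f\,\langle X,\nu\rangle+\frac{\lambda\,|X|^2}{n-1}
=\frac{\lambda\,h^2}{n-1}\,.
\]
This contradicts $\lambda>0$.

\medskip

\noindent{\it Conclusion of the proof}: We have shown that $\nu=\pm\pa_r$, so
$\Sigma$ is locally a piece of a slice. Its mean curvature is then
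$\pm(n-1)h'/h$, and $\lambda>0$ forces $\nu=\pa_r$ on all of $\Sigma$. Hence, in
product charts of $M^\circ$, the distributional derivatives of $1_\Om$ along $N$
vanish, and its derivative in $r$ is nonpositive. As $N$ is connected, $1_\Om$
agrees a.e.\ with a nonincreasing function of $r$. This function is not a.e.\
constant because $\Gamma\ne\varnothing$, and the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{thm no H4}}\label{section no H4}

We keep the normalization of Section \ref{section prelim}, so the assumption on
$\Om$ says that $\iota=1$. If (H4) holds, Theorem \ref{thm main} applies.
Otherwise $h'/h$ is strictly increasing, by Appendix \ref{appendix}. Let
$t_0=\max_\Gamma r$, so that $\Om\subset N\times(0,t_0)$.

Given $t\in(0,t_0)$, let $\chi\ge0$ be smooth and nondecreasing with
$\{\chi>0\}=(t,\infty)$. Since $\Div^\Sigma(\chi(r)X)\ge(n-1)\chi(r)f$,
\eqref{cmc} gives $(n-1)\int_\Sigma\chi(r)\,f\le\lambda\int_\Sigma\chi(r)\,h$.
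Letting $t\to t_0$ we find $\lambda\ge(n-1)h'(t_0)/h(t_0)$. Therefore
\begin{equation}\label{R below h}
R\le h(r)\quad\mbox{on $\Sigma$, with equality only where $r=t_0$}\,.
\end{equation}

Let $E_+=E\cap\{w_*>0\}$. Since \eqref{horizon} is an equality, \eqref{square}
shows that $R\,w_*=h_0$ a.e.\ on $E_+$. By \eqref{affine} we also have
$R\,w_*=R-\ell$ a.e. Hence, for a.e.\ $x\in E_+$,
\[
R(x)=h_0+\ell(x)\ge h_0+z_x(0)=h(r(x))\,.
\]
By \eqref{R below h}, it follows that $R=h(t_0)$ and $w_*=h_0/h(t_0)$ a.e.\ on
$E_+$. Now \eqref{first} gives $\H^{n-1}(E_+)=h(t_0)^{n-1}|N|$, and
\eqref{minkowski} yields
\[
n\int_\Om f\ge\int_{E_+}R-h_0^n\,|N|=\big(h(t_0)^n-h_0^n\big)\,|N|
=n\int_{N\times(0,t_0)}f\,.
\]
Since $f>0$ on $M^\circ$, the set $\Om$ has full measure in $N\times(0,t_0)$.
\qed

\appendix

\section{Assumption (H4) and the mean curvature of slices}\label{appendix}

We check that, under (H0)--(H3), either (H4) holds or $h'/h$ is strictly
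increasing. Differentiation gives
\[
(h^nK)'=h^{n-1}h'''+(n-3)\,h^{n-2}h'h''+(n-2)\,h^{n-3}h'\big(\rho-(h')^2\big)
=\tfrac12\,h^n\,\MM'\,,
\]
so $h^nK$ is nondecreasing. If $\rho\ge0$, then $K(0)>0$ by (H1), and (H4)
follows. If $\rho<0$, then
\[
h^n\,(h'/h)'=h^nK-\rho\,h^{n-2}
\]
is nondecreasing and equals $h_0^{n-1}h''(0)>0$ at $r=0$. Hence $(h'/h)'>0$.

Finally, let $N$ be a closed hyperbolic manifold, $\rho=-1$ and $h=\cosh r$.
Then $\MM\equiv n$, so (H0)--(H3) hold, while $K\equiv0$. The metric $g$ has
constant curvature $-1$, so small geodesic balls in $M^\circ$ are CMC sets. Thus
Theorem \ref{thm no H4} is false without its assumption on $\Om$.

\end{document}
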